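\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\br}{\mathbb{R}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sP}{\mathsf{P}}

\title{Killing tensors on products: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matveev and Nikolayevsky showed that the Killing tensors of a Riemannian product with a compact factor are generated by those of the factors. We deduce this theorem, and its version for universal covers, by comparing the values of an integral at the ends of a geodesic segment and sending one end to infinity. The argument does not differentiate the tensor and does not use the classification of Killing tensors on flat spaces. We also obtain their description of Killing tensors on an arbitrary pseudo-Riemannian product by a short induction.
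\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $(M,g)$ be a connected Riemannian or pseudo-Riemannian manifold. A symmetric $(0,d)$-tensor field $K$ of class $C^1$ determines, and is determined by, the function $F(w)=K(w,\dots,w)$ on $TM$. We write $\sP^d(M)$ for the space of these functions. Such a function is \emph{an integral} of the geodesic flow if $F(\dot\gamma(s))$ is independent of $s$ for every geodesic $\gamma$. Here and below, geodesics are affinely parameterised, with arbitrary initial velocity. An equivalent condition is that $K$ is \emph{a Killing tensor}, that is, its symmetrised covariant derivative vanishes. The integrals form a subspace $\sK^d(M)\subset\sP^d(M)$. When $TM$ is identified with $T^*M$ by the metric, it becomes the space of integrals which are homogeneous polynomials of degree $d$ in the momenta.

The purpose of this note is to give simpler proofs of the three theorems of Matveev and Nikolayevsky \cite[Theorems~1.1--1.3]{MN1}, under the original assumptions. The first two are global.

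\begin{theorem}\label{t:compact}
Let $M_1$ and $M_2$ be connected Riemannian manifolds of class $C^2$, where $M_1$ is compact and $M_2$ may be incomplete. Then $\sK^d(M_1\times M_2)$ is spanned by the products
\begin{equation}\label{eq:prod}
 f_1f_2,\qquad f_1\in\sK^j(M_1),\quad f_2\in\sK^{d-j}(M_2),\quad 0\le j\le d.
\end{equation}
\end{theorem}

\begin{theorem}\label{t:cover}
Let $M$ be a compact, connected Riemannian manifold of class $C^2$, and let $M_1\times M_2$ be any decomposition of its universal cover into a Riemannian product. Then every element of $\sK^d(M)$ lifts to a finite sum of products~\eqref{eq:prod}.
\end{theorem}

The case $d=1$ is classical, and for $d=2$ and two compact factors see \cite[Theorem~5.1]{HMS}. Theorem~\ref{t:compact} is used in \cite{MN2} to reduce the study of Killing tensors on symmetric spaces to the irreducible case; see also the survey \cite{MNN}.

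The only earlier proof for arbitrary $d$ known to us is that of \cite[Section~2]{MN1}. It starts from the theorem that Killing tensors on the Euclidean plane are polynomials in Killing vector fields \cite{Tak,Tho}. It then passes from a flat strip to the product of $M_1$ and an interval, and from there to $M_1\times M_2$, with a Poisson bracket computation at each passage. We keep from \cite{MN1} the idea of looking at a bounded integral on the product of two geodesics, and the use of the finite dimensionality of $\sK^d$. The classification theorem, the intermediate product and the bracket computations are replaced by one identity and one limit (Lemma~\ref{l:limit}). Working with the ends of geodesic segments in place of the Killing equation is a device used, for a different purpose, by Kruglikov and Matveev \cite{KM}.

The third theorem has no global assumptions, and all the objects in it are of class $C^\infty$. Let $H:\sP^s(M)\to\sP^{s+1}(M)$ be the derivative along the geodesic flow, $(Hf)(\dot\gamma(t))=\frac{d}{dt}f(\dot\gamma(t))$; on $T^*M$ this is the Poisson bracket with the Hamiltonian. Put
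\[
 \sL^s_k(M)=\{f\in\sP^s(M)\mid H^kf=0\},\qquad s\ge0,\quad k\ge1,
\]
and write $H_i$ for the operator $H$ of the manifold $M_i$.

\begin{theorem}\label{t:general}
Let $M_1$ and $M_2$ be connected pseudo-Riemannian manifolds of class $C^\infty$, of any signatures. Then $\sK^d(M_1\times M_2)$ is spanned by the functions
\begin{equation}\label{eq:bracket}
 [f_1,f_2]_k=\sum_{\ell=0}^{k-1}(-1)^\ell\,(H_1^\ell f_1)(H_2^{k-1-\ell}f_2),
\end{equation}
where $k\ge 1$, $f_i\in\sL_k^{s_i}(M_i)$ and $s_1+s_2+k-1=d$.
\end{theorem}

In \cite[Section~3]{MN1} this is proved by showing that all the spaces $\sL^s_k$ are finite dimensional, bringing $H_1$ and $H_2$ to Jordan form, and computing the kernel of $H_1+H_2$ for each pair of Jordan blocks. We retain the first observation of that proof, that a power of $H_1$ annihilates every integral, and replace these three steps by an induction on that power.

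\section{Proof of Theorems~\ref{t:compact} and~\ref{t:cover}}\label{s:global}

We write tangent vectors to $M_1\times M_2$ as pairs $(u,v)\in TM_1\times TM_2$. A function $F\in\sP^d(M_1\times M_2)$ with the tensor $K$ splits as
\begin{equation}\label{eq:split}
 F=\sum_{j=0}^dF_j,\qquad
 F_j(u,v)=\binom dj K(\underbrace{u,\dots,u}_{j},\underbrace{v,\dots,v}_{d-j}),
\end{equation}
where $F_j$ has degree $j$ in $u$ and degree $d-j$ in $v$. We need two lemmas. The first shows that each $F_j$ is an integral in $u$ and in $v$ separately, and the second separates the variables.

\begin{lemma}\label{l:limit}
Let $M_1$ and $M_2$ be Riemannian manifolds of class $C^2$, with $M_1$ complete. Suppose that the tensor of $F\in\sK^d(M_1\times M_2)$ has bounded norm on each slice $M_1\times\{y\}$. Then for any geodesics $\gamma_1:\br\to M_1$ and $\gamma_2:I\to M_2$, where $I$ is an open interval, the functions
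\[
 a_j(s,t)=F_j(\dot\gamma_1(s),\dot\gamma_2(t)),\qquad j=0,\dots,d,
\]
are constant on $\br\times I$.
\end{lemma}

\begin{proof}
We may assume that $0\in I$. As $\gamma_1$ has constant speed, the functions $a_j(\,\cdot\,,0)$ are bounded by~\eqref{eq:split}. For $r,s\in\br$ and $t\in I$, the curve
\[
 \tau\mapsto\big(\gamma_1(r+\tau(s-r)),\,\gamma_2(\tau t)\big),\qquad 0\le\tau\le1,
\]
is a geodesic of the product. The values of $F$ on its initial and final velocities agree, that is,
\begin{equation}\label{eq:ends}
 \sum_{j=0}^d(s-r)^j\,t^{d-j}\big(a_j(s,t)-a_j(r,0)\big)=0.
\end{equation}
Suppose that some $a_m$ is not constant, and take the largest such $m$. The terms of~\eqref{eq:ends} with $j>m$ vanish, so for $t\ne0$ and $r\ne s$,
\[
 a_m(r,0)-a_m(s,t)=\sum_{j<m}\Big(\frac{t}{s-r}\Big)^{m-j}\big(a_j(s,t)-a_j(r,0)\big).
\]
Fix $s$ and $t\neq 0$ and let $r\to+\infty$. The right-hand side tends to zero, whence
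\[
 a_m(s,t)=\lim_{r\to+\infty}a_m(r,0).
\]
This limit depends on neither $s$ nor $t$. So $a_m$ takes a single value on the set $t\ne0$, and by continuity on all of $\br\times I$, a contradiction.
\end{proof}

The second lemma is standard linear algebra.

\begin{lemma}\label{l:sep}
Let $V_i$ be a vector space of real functions on a set $X_i$, $i=1,2$, with $\dim V_1<\infty$. Let $G:X_1\times X_2\to\br$ satisfy $G(\,\cdot\,,v)\in V_1$ and $G(u,\,\cdot\,)\in V_2$ for all $u$ and $v$. Then $G$ is a finite sum of products $f_1(u)f_2(v)$ with $f_i\in V_i$.
\end{lemma}

\begin{proof}
The evaluations at the points of $X_1$ have zero common kernel on $V_1$, and so span $V_1^*$. Choose points $u_1,\dots,u_N$ whose evaluations form a basis, and let $e_1,\dots,e_N\in V_1$ be the dual basis. Then $G(u,v)=\sum_\alpha e_\alpha(u)\,G(u_\alpha,v)$.
\end{proof}

To apply it we use, as does \cite{MN1}, the following well-known fact; see \cite[Theorem~4.3]{Tho} for smooth metrics and \cite[Section~2]{KM} for metrics of class $C^2$.

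\begin{fact}\label{f:findim}
If $M$ is a connected pseudo-Riemannian manifold of class $C^2$, then $\dim\sK^d(M)<\infty$ for every $d\ge0$.
\end{fact}

\begin{proof}[Proof of Theorems~\ref{t:compact} and~\ref{t:cover}]
Let $F\in\sK^d(M_1\times M_2)$ be the given integral or its lift, respectively. In both cases $M_1$ is complete and the tensor of $F$ is bounded on each slice $M_1\times\{y\}$: in the first because $M_1$ is compact, and in the second because $M$ is. By Lemma~\ref{l:limit}, we have $F_j(\,\cdot\,,v)\in\sK^j(M_1)$ and $F_j(u,\,\cdot\,)\in\sK^{d-j}(M_2)$ for all $u\in TM_1$ and $v\in TM_2$. By Fact~\ref{f:findim} and Lemma~\ref{l:sep}, each $F_j$ is a finite sum of products~\eqref{eq:prod}.
\end{proof}

\begin{remark}
In Lemma~\ref{l:limit}, boundedness is used only through $a_j(r,0)=o(r)$, so sublinear growth of the tensor along the slices would suffice. Linear growth would not, as the Killing field $x\,\partial_y-y\,\partial_x$ on $\br\times\br$ shows.
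\end{remark}

For completeness we recall why Fact~\ref{f:findim} holds, following the interpolation argument of \cite{KM}.

\begin{proof}[Proof of Fact~\ref{f:findim}]
The exponential map is of class $C^1$. By the inverse function theorem, every point has a neighbourhood $U$ with a continuous family of vectors $w(x,y)\in T_xM$, $x,y\in U$, such that $\exp_xw(x,y)=y$ and each map $w(x,\,\cdot\,):U\to T_xM$ is open. For $f\in\sK^d(M)$, let $Z$ be the set of points $y$ such that $f$ vanishes on $T_yM$. As $f$ is an integral,
\begin{equation}\label{eq:zero}
 f(w(x,y))=0\qquad\text{for } x\in U,\ y\in U\cap Z.
\end{equation}
If the interior of $Z$ meets $U$, then for each $x\in U$ the polynomial $f|_{T_xM}$ vanishes on a nonempty open set, and so $U\subset Z$. Hence the interior of $Z$ is closed, and is therefore empty unless $f=0$.

Now fix one such $U$ and a point $o\in U$. As $w(o,U)$ is open, there are $y_1,\dots,y_N\in U$ such that no nonzero homogeneous polynomial of degree $d$ vanishes at all the vectors $w(o,y_\alpha)$. This is a maximal rank condition, so it also holds for the vectors $w(x,y_\alpha)$ when $x$ is near $o$. If all the $y_\alpha$ lie in $Z$, then by~\eqref{eq:zero} so does a neighbourhood of $o$, and $f=0$. Thus the linear map $f\mapsto(f|_{T_{y_\alpha}M})_{\alpha=1}^N$ embeds $\sK^d(M)$ in a finite-dimensional space.
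\end{proof}

\section{Proof of Theorem~\ref{t:general}}\label{s:general}

On the product we have $H=H_1+H_2$, where $H_1$ acts on the variable $u$ and $H_2$ on the variable $v$. These operators commute, and each raises the degree in its own variable by one. For $f_i\in\sL^{s_i}_k(M_i)$, the function~\eqref{eq:bracket} has degree $s_1+s_2+k-1$ and satisfies
\begin{equation}\label{eq:top}
 H[f_1,f_2]_k=0,\qquad H_1^{k-1}[f_1,f_2]_k=(H_1^{k-1}f_1)(H_2^{k-1}f_2).
\end{equation}
Indeed, the first sum telescopes to $f_1H_2^kf_2+(-1)^{k-1}(H_1^kf_1)f_2=0$, and in the second only the term with $\ell=0$ survives. In particular, the functions~\eqref{eq:bracket} are integrals, and it remains to show that they span.

\begin{proof}[Proof of Theorem~\ref{t:general}]
Let $F\in\sK^d(M_1\times M_2)$. From $H_1F=-H_2F$ we get $H_1^nF=(-1)^nH_2^nF$ for all $n\ge0$. For the components~\eqref{eq:split}, with $F_j=0$ when $j>d$, this gives
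\begin{equation}\label{eq:shift}
 H_1^nF_j=(-1)^nH_2^nF_{j+n},\qquad j,n\ge0.
\end{equation}
In particular, $H_1^{d+1}F=0$. We argue by induction on the least $k\ge0$ for which $H_1^kF=0$. If $k=0$, then $F=0$.

Let $k\ge1$. We also have $H_2^kF=0$, so both $H_1^k$ and $H_2^k$ annihilate every component of $F$. By~\eqref{eq:shift}, the function $H_1^{k-1}F$ is the sum of the functions
\[
 G_j=H_1^{k-1}F_j=(-1)^{k-1}H_2^{k-1}F_{j+k-1},\qquad 0\le j\le d-k+1.
\]
Put $s_1=j$ and $s_2=d-k+1-j$. The two expressions for $G_j$ show, respectively, that
\[
 G_j(\,\cdot\,,v)\in H_1^{k-1}\sL_k^{s_1}(M_1)
 \quad\text{and}\quad
 G_j(u,\,\cdot\,)\in H_2^{k-1}\sL_k^{s_2}(M_2)
\]
for all $u$ and $v$. The first of these spaces lies in $\sK^{s_1+k-1}(M_1)$, and so is finite dimensional by Fact~\ref{f:findim}. By Lemma~\ref{l:sep}, each $G_j$ is a finite sum of products $(H_1^{k-1}f_1)(H_2^{k-1}f_2)$ with $f_i\in\sL_k^{s_i}(M_i)$. Let $\Phi$ be the sum, over all $j$, of the corresponding functions $[f_1,f_2]_k$. By~\eqref{eq:top} we have $F-\Phi\in\sK^d(M_1\times M_2)$ and $H_1^{k-1}(F-\Phi)=0$. The induction hypothesis applies to $F-\Phi$, and the theorem follows.
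\end{proof}

\end{document}
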